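\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\QQ}{{\mathfrak Q}}
\newcommand{\inc}{\subseteq}
\renewcommand{\phi}{\varphi}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\height}{\operatorname{ht}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[Flatness of absolute integral closures]{In characteristic $p$, $R[x]^+$ is flat over $R^+$ if and only if $\dim R\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\inc S$ be a flat extension of excellent domains, of finite type and positive relative dimension. We prove that in prime characteristic $S^+$ is flat over $R^+$ exactly above the primes of $R$ of height at most two. For rings containing $\mathbb Q$ the bound is one. Thus the flatness theorem of Hochster and Huneke has no relative version over a base of dimension three or more, even for polynomial extensions.
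\end{abstract}

\maketitle

The absolute integral closure $D^+$ of a domain $D$ consists of those elements of an algebraic closure of $\Frac D$ that are integral over $D$. An extension of domains $R\inc S$ induces an extension $R^+\inc S^+$. In characteristic $p$, an excellent regular domain $S$ has two well-known flat extensions: the perfect closure $S^{1/p^\infty}$, by the theorem of Kunz \cite{Kunz}, and $S^+$, by the theorem of Hochster and Huneke \cite[(6.7)]{HH92}. The first fact has a relative form, due to Radu \cite{Radu} and Andr\'e \cite{Andre}. If $S$ is smooth over $R$, then $S^{1/p^\infty}$ is flat over $R^{1/p^\infty}\otimes_RS$, and hence over $R^{1/p^\infty}$. The corresponding problem for the second fact is to decide whether $S^+$ is flat over $R^+$. The closest result that we know of is Lyu's extension of the two theorems to algebras essentially of finite presentation over a valuation ring \cite[Theorem 1.4.1]{Lyu}. The local rings of $R^+$ are valuation rings when $\dim R\le1$, and we know of no treatment of the problem in higher dimension. Residue fields give no information about it, since $\Tor_i^{R^+}(S^+,C)=0$ for all $i>0$ and every perfect $R^+$-algebra $C$ \cite[Lemma 3.16]{BS}.

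We solve the problem in equal characteristic, for every flat extension of finite type and positive relative dimension (Theorem~\ref{main}). In characteristic $p$, flatness holds above every prime of height two, however singular $R$ is there. It fails above every prime of height three or more, even when $R$ is regular and $S=R[x]$. It follows that $R[x]^+$ is not flat over $R^+[x]$ when $\dim R\ge3$. Over $\mathbb Q$ the failure begins in height two. Our arguments also apply in mixed characteristic, except above primes of height two that contain the residue characteristic, where we leave the problem open.

Most of the work is local on $R^+$, so we fix some notation. Let $R$ be an excellent domain, $\PP$ a prime of $R^+$, and $d=\height(\PP\cap R)$. Put $A=(R^+)_\PP$. Its maximal ideal will be $\m$, and its residue field, which is algebraically closed, will be $k$. A {\sl model} of $A$ is the localization, at the contraction of $\PP$, of an integrally closed module-finite extension of $R$ inside $R^+$. A model $(T,\m_T)$ is an excellent normal local domain, of dimension $d$ by the dimension formula, and $A$ is a localization of $T^+$. A system of parameters of $T$ remains one in any larger model. Since $A$ is the directed union of its models, we can always enlarge $T$ to contain finitely many given elements of $A$.

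Let $X=x_1,\dots,x_n$ be indeterminates, with $n\ge1$, and put $B=A[X]^+$. This is a localization of $T[X]^+$, and finitely many given elements of $B$ are integral over $T[X]$ once $T$ is large enough. Call a prime of $B$ {\sl generic} if it lies over $\m A[X]$. Because $A[X]$ is normal, the generic primes are conjugate under the $A[X]$-automorphisms of $B$. By lying over, an ideal of $B$ that is contained in no generic prime contains an element of $A[X]\setminus\m A[X]$.

Both the positive and the negative results depend on specializing the indeterminates.

\begin{lemma}\label{spec}
Let $D$ be a domain with $D=D^+$, let $\p$ be a prime of $D$, and let $\q$ be a prime of $D[X]^+$ lying over $\p D[X]$. Given $h\in D[X]^+\setminus\q$, there is a nonzero $H\in(D/\p)[X]$ with the following property. If $a\in D^n$ and $H(\bar a)\ne0$, then there is a $D$-algebra map $\tau:D[X]^+\to D$ with $\tau(X)=a$ and $\tau(h)\notin\p$.
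\end{lemma}

\begin{proof}
The domain $D[X]^+/\q$ is integral over $(D/\p)[X]$, so the image of $h$ divides a nonzero polynomial $H$. Suppose that $H(\bar a)\ne0$. By going up there is a prime $\n\supseteq\q$ lying over $(\p,X-a)$, and $h\notin\n$. Since $D[X]$ is normal, going down gives a prime $\n_0\inc\n$ lying over $(X-a)$. The quotient $D[X]^+/\n_0$ is a domain integral over $D$, so it equals $D$, and $\n/\n_0=\p$. Take $\tau$ to be the quotient map.
\end{proof}

We begin with the two obstructions to flatness. Each comes from a divisor class of infinite order. Such classes were used by Aberbach and Hochster \cite{AH}, and later by Patankar \cite{Pat}, to show that $R^+$ need not be coherent. The first lemma holds in every characteristic.

\begin{lemma}\label{three}
If $d=3$ and $\q$ is a generic prime of $B$, then $B_\q$ is not flat over $A$.
\end{lemma}

\begin{proof}
Let $u,v,w$ be parameters of a model $T$. Enlarge $T$ to contain an element $t$ with $t(t+w)=uv$, and put $t'=t+w$. The ideal $(u,v,t,t')$ is $\m_T$-primary. Set
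\[
f=\frac ut=\frac{t'}v,\qquad \zeta=\frac tv=\frac u{t'}.
\]
Choose a prime number $\ell$ that is invertible in $k$, and choose $b\in B$ with $b^\ell=v^{\ell-1}(t+x_1v)$. Then $(bf)^\ell=(t')^{\ell-1}(u+x_1t')$, so $bf\in B$. In other words, $b\in tB:_Bu$.

Suppose that $B_\q$ is flat over $A$. Then $b\in(tA:_Au)B_\q$, so
\begin{equation}\label{colon}
hb=\sum_{j}c_j\beta_j
\end{equation}
for some $h\in B\setminus\q$ and finitely many $\beta_j\in B$ and $c_j\in tA:_Au$. Enlarge $T$ to contain all $c_j$ and $c_jf$.

Neither $\zeta$ nor $\zeta^{-1}$ lies in a model, since otherwise $(v,t')$ or $(t,u)$ would be an ideal of height three. As $A$ is normal, the polynomial relations on $\zeta$ over $A$ are generated by linear ones, and both coefficients of a linear relation must lie in $\m$. Hence $A[\zeta]/\m A[\zeta]$ is a polynomial ring $k[\bar\zeta]$. The same argument applies to $T$. By the dimension formula, the local ring $O=T[\zeta]_{\m_TT[\zeta]}$ has dimension two. The ideal $(v,t')O$ contains $u$ and $t$, so it is primary to the maximal ideal, and no height one prime of the normalization of $O$ contains it. The element $e_j=c_j/v$ satisfies $ve_j=c_j\in O$ and $t'e_j=c_jf\in O$. Therefore $e_j$ is integral over $O$.

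Let $V$ be a valuation ring of $\Frac A$ that dominates $A[\zeta]_{\m A[\zeta]}$. It dominates $O$, so it contains the $e_j$, and their residues generate a finite extension $L$ of $k(\bar\zeta)$. By Lemma~\ref{spec}, for infinitely many $\bar a\in k$ there is an $A$-algebra map $\tau:B\to A$ such that $\tau(x_1)$ has residue $\bar a$ and $\tau(h)$ is a unit. From \eqref{colon} we get
\[
\tau(b)/v=\tau(h)^{-1}\sum_j\tau(\beta_j)e_j .
\]
The residue of this element belongs to $L$ and is an $\ell$th root of $\bar\zeta+\bar a$. But the elements $\bar\zeta+\bar a$ are independent modulo $\ell$th powers in $k(\bar\zeta)^\times$. By Kummer theory, a finite extension cannot contain $\ell$th roots of infinitely many of them.
\end{proof}

\begin{lemma}\label{zero}
If $d=2$, $\mathbb Q\inc A$, and $\q$ is a generic prime of $B$, then $B_\q$ is not flat over $A$.
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve over $\mathbb Q$ in Weierstrass form, with a rational point $P$ of infinite order. Its homogeneous coordinate ring $\Gamma$ is normal and is module-finite over a graded polynomial ring $\mathbb Q[y,z]$. Sending $y,z$ to parameters of a model, we may embed $\Gamma$ in $A$. Choose $f\in\Frac\Gamma$ whose divisor of poles is the cone over $P$. For a model $T\supseteq\Gamma$ put $J_T=\{c\in T:cf\in T\}$. This is the ideal of the divisor of poles of $f$ on $T$, and that divisor is the pullback of the cone over $P$.

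We claim that $J_T$ is never principal. Let $k_0$ be a coefficient field of $\widehat T$, and let $\widehat\Gamma$ be the completion of $\Gamma\otimes k_0$ at its vertex. Then $\widehat\Gamma\inc\widehat T$ is a module-finite extension of normal domains. If $J_T$ were principal, the norm of a generator would show that the cone over $P$ is torsion in the class group of $\widehat\Gamma$. The class group of $\Gamma\otimes k_0$ embeds in that group, and is the quotient of $\operatorname{Pic}E_{k_0}$ by the hyperplane class. Since $P$ has infinite order there, the claim follows.

Choose nonzero $t,v\in J_T$ that generate $J_T$ at every height one prime. They keep this property when $T$ is enlarged. Choose $b\in B$ with $b^2=t^2+x_1v^2$, so that $bf\in B$. Suppose that $B_\q$ is flat over $A$. By conjugacy the same is true at every generic prime, and at each of them $b$ lies in the extension of the colon ideal $\{c\in A:cf\in A\}$. After enlarging $T$, we obtain
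\[
gb=\sum_jc_j\beta_j
\]
with $g\in T[X]\setminus\m_TT[X]$, $c_j\in J_T$, and $\beta_j$ integral over $T[X]$. Let $L$ be a finite extension of $K=\Frac T[X]$ containing $b$ and the $\beta_j$, and put $\delta_j=\Tr_{L/K}(\beta_j/b)/[L:K]$. Then $g=\sum c_j\delta_j$.

At a height one prime of $T[X]$ that meets $T$ in zero, $b^2$ has order $0$ or $1$. There $\delta_j$ has order at least $-1/2$, and hence at least $0$. Any other height one prime has the form $\p T[X]$. There $b^2$ has order $2\operatorname{ord}_\p J_T$, so $\delta_j$ has order at least $-\operatorname{ord}_\p J_T$. Thus $\delta_j$ is a polynomial with coefficients in $J_T^{-1}$, and $g\in J_TJ_T^{-1}T[X]$. Since $J_T$ is not principal, $J_TJ_T^{-1}\inc\m_T$. This contradicts the choice of $g$.
\end{proof}

From here through Lemma~\ref{divide}, we assume that $d=2$ and that $R$ has characteristic $p>0$, and $q$ denotes a power of $p$. The rings $A$ and $B$ are perfect. If $y,z$ are parameters of a model, then $\m$ is generated by the elements $y^{1/q},z^{1/q}$.

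Fix a matrix $\phi$ over $A$, and consider only models that contain its entries. For an algebra $D$ over such a model, let $Z(D)$ be the kernel of $\phi$ acting on column vectors over $D$. Let $Z_q(D)$ be the kernel of the matrix obtained by raising the entries of $\phi$ to the $q$th power. When $D$ is perfect, the entrywise power $s\mapsto s^q$ is a bijection $Z(D)\to Z_q(D)$. By the equational criterion, $B$ is flat over $A$ if $Z(B)=B\cdot Z(A)$ for every $\phi$.

We first study $Z(A)/\m Z(A)$. The modules $Z_q(T)$ are reflexive, and we need a bound that applies to all of them at once.

\begin{lemma}\label{order}
For each model $T$ there is an integer $N$ with the following property. If $M$ is a finitely generated reflexive $T$-module, $t\in M$, and $\psi(t)\in\m_T^N$ for all $\psi\in\Hom_T(M,T)$, then $t\in\m_TM$.
\end{lemma}

\begin{proof}
We may replace $T$ and $M$ by their completions. Then $T$ is module-finite over a power series ring $P=k_0[[y,z]]$, and $M$ is free over $P$. The canonical module $\omega=\Hom_P(T,P)$ has rank one and is locally free on the punctured spectrum. So for some $a$ we can write $y^a=\sum\theta_i(\omega_i)$ with $\theta_i\in\Hom_T(\omega,T)$ and $\omega_i\in\omega$. It follows that $y^a\xi=\sum\theta_i(\xi)\omega_i$ for all $\xi\in\omega$. Choose $N$ with $\m_T^N\inc(y^{a+1},z)$.

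Any $P$-linear map $\lambda:M\to P$ is the composite of a $T$-linear map $\tilde\lambda:M\to\omega$ with evaluation at $1$. The hypothesis on $t$ gives
\[
\tilde\lambda(y^at)=\sum\theta_i(\tilde\lambda(t))\,\omega_i\in(y^{a+1},z)\omega ,
\]
so $\lambda(y^at)\in(y^{a+1},z)P$. As $M$ is free over $P$, we get $y^at\in(y^{a+1},z)M$, and then $t\in(y,z)M$.
\end{proof}

We also need a real valuation of $\Frac A$ with residue field $k$. Fix a model $T_0$, a coefficient field $k_0$ of $\widehat T_0$, and parameters $y_0,z_0$, and from now on use only models containing $T_0$. Their completions are domains, module-finite over $k_0[[y_0,z_0]]$, and the maps between these completions are injective. Their union is therefore a domain that contains $A$ and is integral over $k_0[[y_0,z_0]]$. Extend to this union the monomial valuation $\nu$ given by $\nu(y_0)=1$ and $\nu(z_0)=\sqrt2$. Then $\nu$ is nonnegative on $A$ and positive on $\m$. Its residue field contains $k$ and is algebraic over $k_0$, so it equals $k$. Chevalley's lemma, applied in $\widehat T$, gives the following fact.
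\begin{equation}\label{chev}
\text{For each $T$ and $N$, all elements of $T$ of large enough value lie in $\m_T^N$.}
\end{equation}

The second part of the next lemma bounds a colon of Frobenius powers by taking $q$th roots inside the absolute integral closure, a technique used in \cite{Ab}.

\begin{lemma}\label{finite}
Let $s_1,\dots,s_l\in Z(A)$ have $k$-linearly independent images in $Z(A)/\m Z(A)$.
\begin{enumerate}
\item The $s_i$ are linearly independent over $A$. Hence $\dim_kZ(A)/\m Z(A)$ is at most the rank of $Z(A)$.
\item Suppose that all $s_i$ lie in $Z(T)$, let $y,z$ be parameters of $T$, and let $N$ be given. Then for all large $q$, any $c_1,\dots,c_l\in T$ with $\sum c_is_i^q\in(y^q,z^q)Z_q(T)$ lie in $\m_T^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\Frac A$. Each $\psi\in\Hom_A(Z(A),A)$ extends to a $K$-linear form on $Z(K)$. For $t\in Z(K)$ define
\[
\nu^*(t)=\inf\{\nu(\psi(t)):\psi\in\Hom_A(Z(A),A)\}.
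\]
Then $\nu^*(ct)=\nu(c)+\nu^*(t)$ and $\nu^*(t+t')\ge\min\{\nu^*(t),\nu^*(t')\}$, and $\nu^*\ge0$ on $Z(A)$.

We claim that if $t\in Z(A)$ and $\nu^*(t)>0$, then $t\in\m Z(A)$. Choose a model $T'$ with $t\in Z(T')$, and parameters $y',z'$ of $T'$. Let $\psi\in\Hom_{T'}(Z_q(T'),T')$, and extend it to $Z_q(K)$. The ring $A_{y'}$ is flat over the Dedekind domain $T'_{y'}$, so $Z_q(A_{y'})$ is generated by $Z_q(T')$. The same holds for $z'$. Hence $\psi$ maps $Z_q(A)$ into $A_{y'}\cap A_{z'}=A$. The rule $u\mapsto\psi(u^q)^{1/q}$ therefore defines an $A$-linear map $Z(A)\to A$, and so $\nu(\psi(t^q))\ge q\nu^*(t)$. For large $q$, \eqref{chev} and Lemma~\ref{order} now give $t^q\in\m_{T'}Z_q(T')$. Taking $q$th roots proves the claim.

Next we show that
\begin{equation}\label{orth}
\nu^*\Bigl(\sum c_is_i\Bigr)=\min_i\nu(c_i)\qquad\text{for all }c_1,\dots,c_l\in K.
\end{equation}
After scaling we may assume that the minimum is $0$. Since $\nu$ has residue field $k$, there are $\lambda_i\in A$, not all in $\m$, with $\nu(c_i-\lambda_i)>0$. Then $\sum\lambda_is_i\notin\m Z(A)$, so $\nu^*(\sum\lambda_is_i)=0$ by the claim. On the other hand $\nu^*(\sum(c_i-\lambda_i)s_i)>0$. This proves \eqref{orth}, and (1) follows.

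In the situation of (2), taking $q$th roots gives $\sum c_i^{1/q}s_i\in(y,z)Z(A)$. By \eqref{orth}, $\nu(c_i)\ge q\min\{\nu(y),\nu(z)\}$ for every $i$. Now apply \eqref{chev}.
\end{proof}

We will use the theorem of Hochster and Huneke in the following form \cite[Theorem 1.1 and (6.7)]{HH92}. If $D$ is an excellent local domain of characteristic $p$, then every system of parameters of $D$ is a regular sequence on $D^+$, and $D^+$ is flat over $D$ when $D$ is regular. The second half of the next proof is the usual argument with test elements from tight closure theory \cite{HH90}.

\begin{lemma}\label{almost}
Let $T$ be a model, let $0\ne y\in\m_T$, and let $C\inc B$ be a module-finite $T[X]$-algebra. There are a finitely generated free $T[X]$-module $F$, an integer $a\ge1$, and $T[X]$-linear maps $\alpha:C\to F$ and $\beta:F\to B$ such that $\beta\alpha(c)=y^ac$ for all $c\in C$. Moreover, $\m Z(B)\inc B\cdot Z(A)$.
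\end{lemma}

\begin{proof}
The ring $T_y[X]$ is excellent and regular, so $B_y$ is flat over it. By Lazard's theorem, the inclusion $C_y\inc B_y$ factors through a finitely generated free $T_y[X]$-module. Clearing denominators gives $\alpha$, $\beta$ and $a$.

Now let $s\in Z(B)$. Choose $T$ and $C$ so that $C$ contains the entries of $s$, and let $y,z$ be parameters of $T$. Apply $\alpha$ to the entries of $s^q$. The result lies in $Z_q(T)\otimes_TF$, because $F$ is flat over $T$. Applying $\beta$ shows that $y^as^q\in B\cdot Z_q(T)$, and so $y^{a/q}s\in B\cdot Z(A)$. This holds for every $q$, with the same $a$. The same argument applies to $z$, and hence $\m s\inc B\cdot Z(A)$.
\end{proof}

It remains to show that $Z(B)=B\cdot Z(A)+\m Z(B)$. We do this first at the generic primes. The idea is that too many independent copies of an element of $Z(B)$ must become dependent modulo $\m$, after which all copies but one can be specialized.

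\begin{lemma}\label{generic}
For each $s\in Z(B)$ there is a $g\in A[X]\setminus\m A[X]$ such that $gs\in B\cdot Z(A)+\m Z(B)$.
\end{lemma}

\begin{proof}
It suffices to find, for each generic prime $\q$, an element of $B\setminus\q$ that multiplies $s$ into $B\cdot Z(A)+\m Z(B)$. Let $r$ be the rank of $Z(A)$, and let $Y_0,\dots,Y_r$ be disjoint sets of $n$ indeterminates. Put $B'=A[Y_0,\dots,Y_r]^+$, and choose a prime $\q'$ of $B'$ lying over $\m A[Y_0,\dots,Y_r]$. Since the generic primes are conjugate, there are $A$-algebra embeddings $\iota_j:B\to B'$ with $\iota_j(X)=Y_j$ and $\iota_j^{-1}(\q')=\q$.

The ring $A'=B'_{\q'}$ is a local ring of $R[Y_0,\dots,Y_r]^+$ at a prime whose contraction to $R[Y_0,\dots,Y_r]$ has height two. Its maximal ideal is $\m A'$, since both ideals are generated by the $q$th roots of the same two parameters. We may therefore apply Lemma~\ref{finite}(1) to $A'$. It shows that the $r+1$ elements $\iota_j(s)$ are linearly dependent in $Z(A')/\m Z(A')$. After renumbering and clearing denominators, we have
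\begin{equation}\label{dep}
h\,\iota_0(s)\in\sum_{j=1}^rB'\iota_j(s)+\m Z(B')
\end{equation}
for some $h\in B'\setminus\q'$.

Identify $B$ with its image under $\iota_0$. Then $B'=B[Y_1,\dots,Y_r]^+$, and $\q'$ lies over $\q B[Y_1,\dots,Y_r]$ by incomparability. Because $k\inc B/\q$ is infinite, Lemma~\ref{spec} gives a $B$-algebra map $\tau:B'\to B$ that sends the variables in $Y_1,\dots,Y_r$ into $A$ and has $\tau(h)\notin\q$. For $j\ge1$ the subring $\tau\iota_j(B)$ of $B$ is integral over $A$, so it equals $A$. Thus $\tau\iota_j(s)\in Z(A)$. Applying $\tau$ to \eqref{dep} gives $\tau(h)s\in B\cdot Z(A)+\m Z(B)$.
\end{proof}

\begin{lemma}\label{divide}
Let $s\in Z(B)$ and $g\in A[X]\setminus\m A[X]$. If $gs$ lies in $B\cdot Z(A)+\m Z(B)$, then so does $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{finite}(1) we can choose finitely many $s_1,\dots,s_l\in Z(A)$ that lift a basis of $Z(A)/\m Z(A)$. For suitable parameters $y,z$ of some model, we can write
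\begin{equation}\label{start}
gs=\sum_i\mu_is_i+yt+zt',\qquad \mu_i\in B,\quad t,t'\in Z(B).
\end{equation}
Choose a model $T$ containing $y$, $z$, the coefficients of $g$ and the entries of the $s_i$. We take $T$ so large that the $\mu_i$ and the entries of $s,t,t'$ lie in a module-finite $T[X]$-algebra $C\inc B$. Let $F,\alpha,\beta,a$ be as in Lemma~\ref{almost}, and put $\bb=(y^{a+1},z^{a+1})T$. By Lemma~\ref{finite}(2) we can fix $q>a$ such that the kernel of
\begin{equation}\label{ker}
T^l\longrightarrow Z_q(T)/(y^q,z^q)Z_q(T),\qquad (c_i)\longmapsto\sum c_is_i^q,
\end{equation}
is contained in $\bb T^l$.

One coefficient of $g$ is a unit of $T$, so $g$ is a nonzerodivisor on $M\otimes_TF$ for every $T$-module $M$. In particular $F/g^qF$ is flat over $T$. Raise \eqref{start} to the $q$th power and apply $\alpha$ to the entries. In $Z_q(T)\otimes_TF$ this gives
\begin{equation}\label{frob}
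g^q\alpha(s^q)\equiv\sum_is_i^q\otimes\alpha(\mu_i^q)\pmod{(y^q,z^q)}.
\end{equation}
So the vector with entries $\alpha(\mu_i^q)$ is killed by the map obtained from \eqref{ker} by tensoring with $F/g^qF$. By flatness there are $\rho_i\in F$ with
\begin{equation}\label{rho}
\alpha(\mu_i^q)\equiv g^q\rho_i\pmod{\bb F}.
\end{equation}
Substitute \eqref{rho} into \eqref{frob} and cancel $g^q$ modulo $\bb$. We find that $\alpha(s^q)\equiv\sum s_i^q\otimes\rho_i$ modulo $\bb$. Applying $\beta$ to this congruence and to \eqref{rho} yields
\begin{equation}\label{two}
y^as^q-\sum_i\beta(\rho_i)s_i^q\in\bb Z_q(B),\qquad y^a\mu_i^q-g^q\beta(\rho_i)\in\bb B.
\end{equation}

The elements $y,z,g$ form a regular sequence in $T[X]$, so they are part of a system of parameters at any prime that contains them. By the theorem of Hochster and Huneke, $g$ is a nonzerodivisor on $B/(y^a,z^{a+1})B$. The second formula in \eqref{two} then shows that $\beta(\rho_i)\equiv y^a\lambda_i$ modulo $z^{a+1}B$, for some $\lambda_i\in B$. The first formula becomes
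\[
y^a\Bigl(s^q-\sum_i\lambda_is_i^q\Bigr)\in(y^{a+1},z^{a+1})Z_q(B).
\]
Now $z,y$ is a regular sequence on $B$, and hence on $Z_q(B)$, which is the kernel of a map of free $B$-modules. So $s^q-\sum\lambda_is_i^q\in(y,z)Z_q(B)$. Taking $q$th roots, we conclude that $s-\sum\lambda_i^{1/q}s_i\in\m Z(B)$.
\end{proof}

We can now assemble the result.

\begin{thm}\label{main}
Let $R\inc S$ be excellent domains such that $S$ is flat and of finite type over $R$, but not algebraic over $R$. Let $\QQ$ be a prime of $S^+$, and put $\p=\QQ\cap R$.
\begin{enumerate}
\item If $R$ has prime characteristic, then $(S^+)_\QQ$ is flat over $R^+$ if and only if $\height\p\le2$.
\item If $\mathbb Q\inc R_\p$, then $(S^+)_\QQ$ is flat over $R^+$ if and only if $\height\p\le1$.
\item In any characteristic, $(S^+)_\QQ$ is flat over $R^+$ if $\height\p\le1$, and is not flat if $\height\p\ge3$.
\end{enumerate}
In particular, let $n\ge1$. For $R$ of prime characteristic, $R[x_1,\dots,x_n]^+$ is flat over $R^+$ if and only if $\dim R\le2$. For $R$ containing $\mathbb Q$, it is flat if and only if $\dim R\le1$.
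\end{thm}

\begin{proof}
Let $n\ge1$ be the transcendence degree of $S$ over $R$. By flatness and the dimension formula, every nonempty fiber of $R\to S$ has pure dimension $n$. After inverting an element outside $\QQ$, we may therefore assume that $S$ is quasi-finite over a polynomial subring $R[X]$ in $n$ variables \cite[Tag 00QE]{Stacks}. By Zariski's main theorem, $(S^+)_\QQ$ is then a local ring of $R[X]^+$. So we may take $S=R[X]$. Put $\PP=\QQ\cap R^+$, and define $A$ and $B$ as before. Then $(S^+)_\QQ$ is a localization of $B$, and it is flat over $R^+$ if and only if it is flat over $A$.

If $\height\p\le1$, then $A$ is a directed union of fields or of discrete valuation rings. It is thus a valuation ring, and the torsion-free module $B$ is flat.

Suppose that $\height\p=2$ and that $R$ has prime characteristic. For every matrix over $A$, Lemmas~\ref{generic} and \ref{divide} give $Z(B)=B\cdot Z(A)+\m Z(B)$. Lemma~\ref{almost} then gives $Z(B)=B\cdot Z(A)$. Hence $B$ is flat over $A$.

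Suppose that $\height\p=2$ and $\mathbb Q\inc R_\p$. By going down, $\QQ$ contains a prime $\q$ lying over $\PP R^+[X]$. The localization of $(S^+)_\QQ$ at $\q$ is not flat, by Lemma~\ref{zero}.

Finally, suppose that $\height\p\ge3$. Going down from the normalization of $R$, together with the dimension formula, gives a prime $\PP_0\inc\PP$ whose contraction to $R$ has height three. By going down again, $\QQ$ contains a prime $\q$ lying over $\PP_0R^+[X]$. Lemma~\ref{three}, applied to $\PP_0$, shows that $(S^+)_\q$ is not flat over $R^+$, so neither is $(S^+)_\QQ$.

This proves (1)--(3). The last assertions follow because flatness is a local property and every prime of $R$ is the contraction of a prime of $R[X]^+$.
\end{proof}

\end{document}
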